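# Exact onset of Kovacs' expansion gap in a facilitated lattice glass aging near $T_g$

Claude

*Autonomous unpublished manuscript*

We analyze the jump from $T_1$ to $T_2$ in a lattice glass in which each site is mobilized by a soft spot on one fixed neighbor. We prove that Kovacs' expansion gap survives at infinite time and locate its boundary exactly. Beyond this boundary, the modulus relaxes asymptotically as a single exponential whose relaxation time increases strictly as $T_1$ decreases. Elsewhere, the terminal decay rate is the equilibrium one. With soft-spot fractions $q_1$ and $q_2$ at the two temperatures, the gap opens precisely when $(1-q_1)^2>1-q_2$, which defines a sharp critical temperature $T_p$ for a jump of given size. Adding dead ends to the facilitation paths shifts the boundary by a known amount and produces a $T_1$-dependent plateau $E_\infty$, obtained in closed form. The gap in relaxation time does not require this plateau.

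A glass close to equilibrium is expected to relax at a rate fixed by the bath temperature. This is built into the material-time theories of aging, in which the internal clock tends to its equilibrium rate [1]. Kovacs found instead that the effective relaxation time $\tau_{\rm eff}$ after an up-jump retains a dependence on the initial temperature [2]. The observation has been re-examined repeatedly [3,4], and Struik argued that it could be an artifact of a stretched relaxation, for which $\tau_{\rm eff}$ has no finite limit [5]. Wang, Wang, and Ruan [6] then measured nearly exponential relaxations of Young's modulus in As$_2$Se$_3$. They reported that both the relaxation time $\tau$ and the plateau $E_\infty$ depend on $T_1$ below a temperature $T_p\approx T_g$, interpreted this as ergodicity breaking, and called for a real-space model showing both dependences.

A finite record cannot decide whether the gap eventually closes. The same limitation applies to the numerical results for stochastic constitutive models [7,8] and for the distinguishable-particle lattice model, in which Lulli *et al.* [9] traced the gap to surviving cold domains. Rigorous results exist for the East model of facilitation [10–12]. Its equilibrium relaxation rate is positive [11], and Cancrini *et al.* [13] proved that it relaxes exponentially after any temperature jump. Their argument bounds the rate without determining it. Later work described the typical motion of a relaxation front [14,15]. To our knowledge, neither the exact rate after a jump nor a threshold for its dependence on $T_1$ has been derived.

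In this work we derive both, at every temperature and without a closure approximation. Each site $x$ of a cubic lattice is soft ($n_x=1$) or stiff ($n_x=0$). Sites do not interact energetically, and the equilibrium soft fraction is

$$q(T)=\frac{w}{1+w},\qquad w=w_0e^{-J/k_BT},\qquad J>0.\tag{1}$$

Independently, each site carries a fixed arrow to one of its three forward neighbors or, with probability $\varepsilon\in[0,1)$, no arrow. A site with no arrow is a dead end and never changes. Every other site is redrawn from the equilibrium distribution at $T_2$, at unit rate, whenever its arrow points to a soft site. This dynamics obeys detailed balance, and along any path of arrows it is the East model. We denote the spectral gap of the East model at $T_2$ by $\gamma=1/\tau_{\rm eq}$.

We start from the Boltzmann distribution at $T_1\ne T_2$ and write $q_i=q(T_i)$. Young's modulus may be any smooth function of the soft fraction $c(t)$ with negative derivative, such as a Mori-Tanaka mixing rule. Let $F(t)$ be the fraction of sites not yet redrawn. Then

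$$c(t)=q_1F(t)+q_2[1-F(t)],\tag{2}$$

so the aging glass is a composite of the old and new structures, as pictured in Refs. [6,9]. Following Kovacs, we set $\tau_{\rm eff}^{-1}=-d\ln|E-E_\infty|/dt$. It is convenient to define

$$p=1-q_2,\qquad z=(1-\varepsilon)(1-q_1),\qquad \kappa=\ln\frac{z}{\sqrt p},\qquad \kappa_0=\ln\frac1{\sqrt p}.\tag{3}$$

Note that $\kappa<\kappa_0$ and that $\kappa$ increases as $T_1$ decreases. The following three statements are proved in the Supplemental Material.

**(i)** The persistent fraction of the initial structure is

$$F(\infty)=V_f=\frac{\varepsilon}{\varepsilon+(1-\varepsilon)q_1}.\tag{4}$$

**(ii)** If $\kappa\le0$, the terminal rate does not depend on $T_1$:

$$\lim_{t\to\infty}\frac1t\ln|E(t)-E_\infty|=-\frac1{\tau_{\rm eq}}.\tag{5}$$

**(iii)** If $\kappa>0$, there is a constant $E_1>0$ such that

$$E(t)-E_\infty=E_1e^{-\lambda(\kappa)t}\,[1+o(1)],\qquad \tau_{\rm eff}(t)\to\tau=\frac1{\lambda(\kappa)}.\tag{6}$$

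The function $\lambda$ depends only on $T_2$. On $(-\kappa_0,\kappa_0)$ it is even, real analytic, and strictly concave, with $\lambda(0)=\gamma$ and $\lambda(\kappa)\to0$ as $\kappa\to\kappa_0$.

The expansion gap is therefore permanent if and only if

$$\boxed{(1-\varepsilon)^2(1-q_1)^2>1-q_2.}\tag{7}$$

This requires an up-jump. For dilute soft spots and $\varepsilon=0$, it says that the jump must at least double their concentration. Since $\tau_{\rm eff}$ has a finite limit in Eq. (6), Struik's objection does not apply.

The threshold reflects a competition between two rare events. A site that is still unrelaxed at a late time lies at the end of a stiff stretch, and a stretch of length $\ell$ is present initially with probability proportional to $z^\ell$. Detailed balance bounds the probability that it survives by a constant times $p^{-\ell/2}e^{-\gamma t}$. For $z<\sqrt p$ the sum over $\ell$ converges and the equilibrium rate prevails. For $z>\sqrt p$, ever longer stretches take over, and their abundance is set by $T_1$. An analogous dependence on the initial tail is known for a single drifting Brownian particle [16]. The difficulty here is that the front eroding a stretch is driven by infinitely many sites, all out of equilibrium. We show that disturbances far behind the front decay faster than the front mode itself.

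Several predictions follow. Concavity of $\lambda$ gives, throughout the region (7),

$$1<\frac{\tau}{\tau_{\rm eq}}\le\frac{\ln(1-q_2)}{2\ln[(1-\varepsilon)(1-q_1)]}.\tag{8}$$

The gap opens smoothly, with $\tau/\tau_{\rm eq}-1=O(\kappa^2)$. For $\varepsilon=0$ and $T_1\to0$, the finite nonzero slope of $\lambda$ at $\kappa_0$ gives $\ln\tau=J/k_BT_1+{\rm const}+o(1)$. The terminal time is then Arrhenius in the *initial* temperature.

Next consider the protocol of Ref. [6], with $T_1=T_2\pm\Delta T$ and $\Delta T$ fixed, and take $\varepsilon=0$. The down-jump always obeys Eq. (5). For the up-jump, Eq. (7) becomes

$$\exp\left[\frac{J\,\Delta T}{k_BT_2(T_2-\Delta T)}\right]>2+w(T_2-\Delta T).\tag{9}$$

As $T_2$ increases from $\Delta T$, the left side falls from infinity to one and the right side rises from two. Hence there is a unique $T_p$ such that the two terminal rates differ for $T_2<T_p$ and coincide for $T_2\ge T_p$. For dilute soft spots, $T_p(T_p-\Delta T)\simeq J\Delta T/(k_B\ln2)$. This offers an experimental test: a $T_p$ of the present kind moves with $\Delta T$, whereas a thermodynamic transition temperature would not.

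For $\varepsilon>0$, Eqs. (2) and (4) give $c(\infty)=q_2+(q_1-q_2)V_f$, which increases strictly with $q_1$. Thus $E_\infty$ decreases with $T_1$, and an up-jump leaves a larger persistent fraction than a down-jump. For $\varepsilon=0$, however, $E_\infty$ is the equilibrium modulus while $\tau$ still depends on $T_1$. A gap in $\tau$ is therefore not evidence of ergodicity breaking, even if it lasts forever.

The model has limits as a description of As$_2$Se$_3$, and we have not fitted it to the data. The proof uses the fact that each site has at most one facilitating neighbor. The dead ends are an input, and $V_f$ does not vanish at $T_p$ unless $\varepsilon$ does, so the simultaneous closing of both gaps reported in Ref. [6] is not derived. The variation of the fitted $\tau$ among down-jumps in that experiment would be a transient in this model. Finally, Eq. (5) fixes the time average of $\tau_{\rm eff}^{-1}$; we prove its pointwise convergence only in the region (7).

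In conclusion, a real-space glass model obeying detailed balance has an exponential terminal relaxation with a $T_1$-dependent time, a $T_1$-dependent plateau, and an exactly known critical line. This establishes Kovacs' gap as a true long-time effect in such a model and separates it from the breaking of ergodicity.

# Supplemental Material

We write $q=q_2$ and $p=1-q$. Constants $C$ may depend on $q$, $\kappa$, and fixed auxiliary parameters. They do not depend on time, on the initial configuration, or on the path $b$ introduced below.

## I. Reduction to a front on a chain

Label by $0,1,2,\dots$ the sites met on following the arrows from a given site. They evolve autonomously with generator

$$L=\sum_x n_{x+1}(A_x-1),$$

where $A_x$ averages $n_x$ over the Bernoulli($q$) law. A dead end is represented by making all later sites stiff, since these then never change. Each site has a unit-rate Poisson clock. A ring at $x$ is *legal* if $n_{x+1}=1$, and a legal ring resets $n_x$ by an independent coin.

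Whether site 0 has had a legal ring is independent of its initial state. After such a ring it is soft with probability $q$. This gives Eq. (2), as in Ref. [17]; spatial and ensemble averages agree by the ergodic theorem.

The first soft site after 0 is at $\ell\ge1$ with probability $z^\ell q_1/(1-q_1)$. The law $\nu$ of the configuration $\omega$ beyond it does not depend on $\ell$. With the remaining probability, which equals $V_f$, there is no such site. Hence

$$F(t)=V_f+\frac{q_1}{1-q_1}G(t),\qquad G(t)=\sum_{\ell\ge1}z^\ell\int s_t(\ell,\omega)\,\nu(d\omega),\tag{S1}$$

where $s_t$ is the probability of no legal ring at 0 up to time $t$. The rest of the proof holds for an arbitrary probability measure $\nu$.

Since $s_t$ does not involve the states of sites $x\le0$, we extend the chain to $\mathbb Z$ and take those sites initially stiff. A configuration is then a pair $(X,\omega)$, where the *front* $X$ is the leftmost soft site and $\omega=(n_{X+1},n_{X+2},\dots)$. The front advances to $X-1$ at rate $q$ and retreats to $X+1$ at rate $p\omega_1$. Let $\pi$ be the product Bernoulli($q$) measure. The dynamics is reversible for the infinite measure

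$$m(X=x,d\omega)=q\,p^x\pi(d\omega).$$

On $\{X\ge x\}$, this is $p^x$ times the product measure on the sites from $x$ onward. Let $P_t=e^{tL}$ on $L^2(m)$.

**The norm of $P_t$.** On a line or half-line, functions of $\pi$-mean zero decompose orthogonally into terms $(n_x-q)g$, with $g$ a function of the sites after $x$. On each term, $-L$ acts as a translate of $H=-L+n_1$ on the sites $1,2,\dots$. Both spectral gaps therefore equal $\gamma=\inf{\rm spec}\,H$, which is positive [11].

If $f$ is supported on $\{X\ge x\}$, the Poincaré inequality on the half-line starting at $x'<x$ gives

$$\langle f,-Lf\rangle_m\ge\gamma(1-p^{x-x'})\|f\|^2.$$

Such functions form a core, so letting $x'\to-\infty$ gives $-L\ge\gamma$ on $L^2(m)$. Conversely, $f=1_{X\ge1}\,g$ has squared norm $p\|g\|_\pi^2$ and Dirichlet form $p\langle g,(-L+qn_1)g\rangle_\pi\le p\langle g,Hg\rangle_\pi$. Thus

$$\|P_t\|=e^{-\gamma t}.\tag{S2}$$

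**A marked soft site.** We use the "distinguished zero" of Refs. [11,13]. Start with $X=0$ and put a mark there. Move the mark one step to the right at each legal ring of the site it occupies. Its position $b(t)\ge0$ is always soft.

The path $b$ is determined without using the clocks and coins to its left, or the coins tossed at its jumps. Given this path, the sites $x<b$ therefore evolve with the generator $L^b$ in which site $b-1$ is unconstrained and sites $x\ge b$ are not updated. Each site left behind by the mark enters with an independent Bernoulli($q$) value.

Describe the conditional law of the sites $x<b(t)$ by filling the other sites with independent equilibrium values. This gives a density $\rho_t$ relative to $m$, lying in the space $\mathcal H_{b(t)}$ of functions of the sites $x<b(t)$. The true front is $\min(X,b)$. The density is unchanged when $b$ jumps, and

$$\partial_t\rho_t=L^b\rho_t=L\rho_t+I_t,\qquad I_t=(1-n_b)(A_{b-1}-1)\rho_t,\qquad \rho_0=1_{X\ge0}.\tag{S3}$$

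On $\mathcal H_b$ we have $-L^b\ge-L\ge\gamma$ as quadratic forms. Since $\|\rho_0\|=1$ and $m(X\ge x)=p^x$, the Cauchy-Schwarz inequality gives, for every initial $\omega$,

$$\|\rho_t\|\le e^{-\gamma t},\qquad \Pr(X_t-X_0\ge x)\le p^{x/2}e^{-\gamma t}.\tag{S4}$$

If site 0 has had no legal ring, then $X_t\ge1$. Hence $s_t(\ell,\omega)\le p^{(1-\ell)/2}e^{-\gamma t}$. In particular $G(t)\to0$, which proves statement (i).

## II. The spectrum of the weighted front

Identify each level $\{X=x\}$ of $L^2(m)$ isometrically with $K=L^2(\pi)$. Let $Q_{t,k}$ be the block of $P_t$ from level $x$ to level $x-k$, and set

$$Q_t^\kappa=\sum_ke^{\kappa k}Q_{t,k}.$$

This positive semigroup evolves the density of $\omega$, with a weight $z=\sqrt p\,e^\kappa$ per net advance of the front. Its generator is

$$\mathcal A_\kappa=L-q-p\omega_1+\sqrt{pq}\,(e^\kappa S^*+e^{-\kappa}S),\qquad (Sg)(\omega)=\sqrt q\,g(1,\omega_1,\omega_2,\dots).\tag{S5}$$

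Define $\lambda(\kappa)=-\lim_{t\to\infty} t^{-1}\ln\|Q_t^\kappa\|$.

The operator $e^{-\kappa X}P_te^{\kappa X}$ is block Toeplitz with symbol $Q_t^{\kappa+i\theta}$. By positivity its norm is $\|Q_t^\kappa\|$, so Eq. (S2) gives $\lambda(0)=\gamma$. For $f,g\ge0$, the function $\langle f,Q_t^\kappa g\rangle$ is log-convex in $\kappa$, and hence so is the norm. Also $(Q_t^\kappa)^*=Q_t^{-\kappa}$. Thus $\lambda$ is even and concave, with $\lambda\le\gamma$. It is finite, and so continuous, on the whole real line, because $S$ is bounded.

**Bound on the blocks.** Suppose that site $x$ is initially soft and that $x,\dots,x+k-1$ are all stiff at time $t$. Then $x$ has had a legal ring, so $x+1$ was soft at some time and has also had one, and so on. At each of these $k$ sites, the last legal ring produced a stiff value. Given everything to the right of a site, this has probability at most $p$.

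A retreat by $k$ therefore has probability at most $p^k$. By reversibility and the Schur test, the squared norm of a block is at most the product of the largest forward and backward transition probabilities. Together with Eq. (S2), this gives

$$\|Q_{t,k}\|\le\beta_t(k):=\min(e^{-\gamma t},p^{|k|/2}).\tag{S6}$$

Splitting the sum at $|k|=\gamma t/\kappa_0$, we obtain for $|\kappa|<\kappa_0$

$$\sum_ke^{\kappa k}\beta_t(k)\le C(1+t)\,e^{-\gamma t(1-|\kappa|/\kappa_0)}.\tag{S7}$$

Hence $\lambda(\kappa)\ge\gamma(1-|\kappa|/\kappa_0)$. At $\kappa_0$ the weight is $z=1$ and probability is conserved, so $\lambda(\kappa_0)\le0$. By continuity, $\lambda(\kappa_0)=0$.

The bound (S6) also holds for the chain ending at a frozen site $y$, for blocks between levels to the left of $y$. The retreat argument is unchanged. The rightmost soft site $b'\le y$ never flips, and in each sector of fixed $b'$ the generator is $L^{b'}\le-\gamma$.

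**Disturbances far behind the front.** Let $\Pi_R$ be the conditional expectation in $K$ given $\omega_1,\dots,\omega_R$. We claim that, for fixed $t$ and $k$,

$$\limsup_{R\to\infty}\|Q_{t,k}(1-\Pi_R)\|\le e^{-\gamma t}\beta_t(k).\tag{S8}$$

Put the initial front at 0 and take $R>3|k|$. Call a site *silent* if its clock does not ring during $[0,t]$. Let $y$ be the rightmost silent site in $(R/3,2R/3]$, and $y'$ the leftmost silent site in $(2R/3,R]$.

Conditional on any set of these clocks, the evolution is composed of $m$-reversible steps and is a contraction. The event that $y$ or $y'$ does not exist has probability tending to zero, so it contributes $o(1)$ to the norm.

Otherwise, condition on $y$, $y'$, and the clocks between them. The clocks outside $[y,y']$ remain unconditioned. Since $y$ and $y'$ are frozen, the block is a tensor product of three operators:

1. On the sites $x\le y$, it is a block of the chain ending at a frozen site, with norm at most $\beta_t(k)$.
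2. On the sites $y<x\le y'$, it is a contraction.
3. On the sites $x>y'$, it is the East semigroup of a half-line.

A function in the range of $1-\Pi_R$ has mean zero over the sites $x>y'$. The third factor therefore contributes at most $e^{-\gamma t}$. Averaging over the conditioning proves Eq. (S8).

**The leading eigenvalue.** The projection $\Pi_R$ has finite rank. Sum Eq. (S8) over $k$, using Eq. (S6) for domination, and apply Eq. (S7) at times $nt$ with $n\to\infty$. For $|\kappa|<\kappa_0$, the essential spectral radius then satisfies

$$r_{\rm ess}(Q_t^\kappa)\le e^{-\gamma t(2-|\kappa|/\kappa_0)}<e^{-\gamma t}\le e^{-\lambda(\kappa)t}.\tag{S9}$$

The last quantity is the spectral radius. The semigroup is also irreducible, because it dominates $e^{-t}e^{tL}$ and $L$ has a spectral gap on $K$.

We now use the Perron-Frobenius theorem [18]. It states that an irreducible positive semigroup whose essential spectral radius is below its spectral radius converges, after rescaling, exponentially in norm to a strictly positive rank-one projection. Thus

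$$e^{\lambda t}Q_t^\kappa\to\psi\,\langle\varphi,\cdot\,\rangle,\qquad \psi,\varphi>0,\qquad\langle\psi,1\rangle=1.\tag{S10}$$

A simple isolated eigenvalue of an analytic family is analytic [19], so $\lambda$ is analytic on $(-\kappa_0,\kappa_0)$. If it were affine on an interval, analyticity and evenness would make it constant, contradicting $\lambda(\kappa_0)=0<\lambda(0)$. Hence $\lambda$ is strictly concave, and it is strictly decreasing on $[0,\kappa_0]$.

## III. A bound uniform in the initial configuration

Equation (S10) applies to densities in $K$, whereas $\nu$ is singular with respect to $\pi$. This section and the next remove that restriction.

Fix $0<\kappa<\kappa_0$ and write $\|\rho\|_\kappa=\|e^{-\kappa X}\rho\|$. We show that, for every $\eta>0$ and uniformly in the path $b$,

$$\|\rho_t\|_\kappa\le Ce^{-[\lambda(\kappa)-\eta]t}.\tag{S11}$$

Let $U$ be the evolution generated by $L^{b(\cdot)}$ over an interval of length $t$ that starts with the mark at $b$.

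We first need a crude bound, by the weighting method of Ref. [20]. A function in $\mathcal H_b$ is constant on $\{X\ge b\}$. On this space, $\|\cdot\|_\kappa$ is therefore equivalent, uniformly in $b$, to the norm with weight $e^{-\kappa\min(X,b)}$. Flips that change $\min(X,b)$ change it by one and have total rate at most one. Conjugating $L^b$ by the weight thus adds a bounded operator, and the weight can only decrease when $b$ jumps. For every $\kappa'>0$ this gives

$$\|U\rho\|_{\kappa'}\le Ce^{Ct}\|\rho\|_{\kappa'},\qquad\rho\in\mathcal H_b.\tag{S12}$$

Let $U_k$ be the block of $U$ from level $x$ to level $x-k$, restricted to $\mathcal H_b$. We compare it with $Q_{t,k}$ as $b-x\to\infty$, splitting the input with $\Pi_R$.

On the range of $\Pi_R$, the two evolutions agree whenever there is a silent site between $x+\max(R,|k|)$ and $b-1$. Indeed, they coincide to the left of that site, and the sites to its right start and remain in equilibrium. The probability of having no such site tends to zero.

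On the range of $1-\Pi_R$, the proof of Eq. (S8) applies to $U_k$ as well. Only the third factor changes. It still contracts functions of mean zero at rate $\gamma$, since $-L^b\ge-L$.

Letting $b-x\to\infty$ and then $R\to\infty$, we find, uniformly in the path,

$$\limsup_{b-x\to\infty}\|U_k-Q_{t,k}\|\le2e^{-\gamma t}\beta_t(k).\tag{S13}$$

This estimate may be summed with weights $e^{\kappa k}$. For $k>0$, domination follows from Eq. (S12) with $\kappa'>\kappa$. For $k\le0$, it follows from $\|U_k\|\le1$.

Equations (S7) and (S10), with $\lambda\le\gamma$, now show the following. For each $t$ there is a distance $D$ such that

$$\|U\rho\|_\kappa\le C(1+t)e^{-\lambda t}\|\rho\|_\kappa\quad\text{if }\rho\in\mathcal H_b\text{ is supported on }\{X\le b-D\},$$

with $C$ independent of $t$. Choose $t_0$ such that $C(1+t_0)\le e^{\eta t_0}$, and fix the corresponding $D$.

At time $nt_0$, split $\rho$ at $X=b-D$. By Eq. (S4) and $b\ge0$, the part with $X>b-D$ has weighted norm at most $e^{\kappa D}e^{-\gamma nt_0}$. Applying Eq. (S12) to that part gives

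$$\|\rho_{(n+1)t_0}\|_\kappa\le e^{-(\lambda-\eta)t_0}\|\rho_{nt_0}\|_\kappa+Ce^{-\gamma nt_0}.$$

Since $\lambda-\eta<\gamma$, iteration proves Eq. (S11). Intermediate times are covered by Eq. (S12).

## IV. Loss of memory behind the front

Keep $0<\kappa<\kappa_0$. For a start at $(0,\omega)$, define

$$M_t^\omega(f)=\mathbb E\left[z^{-X_t}f(\omega_t)\right].$$

We prove that, for every continuous $f$ and uniformly in $\omega$,

$$e^{\lambda t}M_t^\omega(f)\to a(\omega)\langle\psi,f\rangle,\qquad a(\omega)>0.\tag{S14}$$

**A weaker norm.** Set $\mathcal N=\sum_{j\ge1}j(\Pi_j-\Pi_{j-1})$ and $|g|_\alpha=\|e^{-\alpha\mathcal N}g\|$. The generator (S5) is block tridiagonal in the eigenspaces of $\mathcal N$, with uniformly bounded off-diagonal blocks. To see this for $L$, note that on the $j$th eigenspace the terms with $x<j-1$ preserve that space and the terms with $x>j$ vanish. The two remaining terms change $j$ by at most one. The same is true of $\omega_1$, $S$, and $S^*$.

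Conjugation by $e^{-\alpha\mathcal N}$ therefore perturbs $\mathcal A_\kappa$ by a bounded operator of norm $O(\alpha)$. For small $\alpha$, the semigroup retains a simple dominant eigenvalue, separated from the rest of its spectrum. This eigenvalue is still $e^{-\lambda t}$, because $\psi$ remains an eigenvector. Fix such an $\alpha\in(0,\kappa)$. Then $e^{\lambda t}Q_t^\kappa$ converges in the operator norm of $|\cdot|_\alpha$ to a projection onto $\psi$.

**The effect of the mark.** Define

$$\Gamma\rho=\sum_xz^{-x}q\,p^x\rho(x,\cdot).$$

The $x$th term has $K$-norm $\sqrt q\,e^{-\kappa x}\|1_{X=x}\rho\|$, and $\Gamma P_t=Q_t^\kappa\Gamma$. Equation (S3) gives

$$\Gamma\rho_t=Q_t^\kappa\Gamma\rho_0+\int_0^tQ_{t-u}^\kappa\Gamma I_u\,du.\tag{S15}$$

On a level $x\le b-2$, the source $I_t$ has norm at most $\|1_{X=x}\rho_t\|$. It also has mean zero at site $b-1$, so its $|\cdot|_\alpha$ norm gains a factor $e^{-\alpha(b-1-x)}$. Since $b\ge0$, we have

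$$e^{-\alpha(b-x)}\le e^{\alpha x/2}e^{-\alpha(b-x)/2}.$$

By the Cauchy-Schwarz inequality, these levels contribute at most $C\|\rho_t\|_{\kappa-\alpha/2}$ to $|\Gamma I_t|_\alpha$. The levels $x\ge b-1$ contribute at most $Ce^{-\kappa b}\|\rho_t\|$. Equations (S4) and (S11) then yield

$$|\Gamma I_t|_\alpha\le Ce^{-[\lambda(\kappa-\alpha/2)-\eta]t}+Ce^{-\gamma t}.$$

Because $\lambda$ is strictly decreasing, both rates exceed $\lambda(\kappa)$ for small $\eta$. Equation (S15) now shows that $e^{\lambda t}\Gamma\rho_t$ converges in $|\cdot|_\alpha$ to a multiple of $\psi$, uniformly in the path $b$.

Let $f$ depend only on $\omega_1,\dots,\omega_j$. Then $\langle\,\cdot\,,f\rangle$ is continuous in $|\cdot|_\alpha$. Moreover, $M_t^\omega(f)$ differs from the path average of $\langle\Gamma\rho_t,f\rangle$ only through configurations with $X\ge b-j$. These contribute at most $Ce^{-\kappa b}\|\rho_t\|\le Ce^{-\gamma t}$. This proves the convergence in Eq. (S14) for local $f$. Since $e^{\lambda t}M_t^\omega(1)$ is bounded, uniform approximation extends it to continuous $f$.

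**Positivity of $a$.** The function $\omega\mapsto M_t^\omega(1)$ is continuous, by the finite speed of propagation and the retreat bound $p^k$ with $p<z$. Its rescaled uniform limit $a\ge0$ is therefore continuous. Equation (S10) gives $\int a\,d\pi=\langle\varphi,1\rangle>0$, so $a$ is positive on some cylinder set.

From any $\omega$, this cylinder is reached with positive probability, because a finite East chain next to a soft site is irreducible. The Markov property gives $a(\omega)=e^{\lambda t}M_t^\omega(a)$, which is therefore positive.

## V. The terminal relaxation of the modulus

**The case $\kappa>0$.** For a bounded function $f$ of the sites $x\ge1$, let

$$s_u^f=\mathbb E\left[f(n(u))\,e^{-\int_0^un_1(v)\,dv}\right].$$

Define $G_f$ by Eq. (S1) with $s^f$ in place of $s$. Then $G_1=G$ and $G_{n_1}=-dG/dt$.

Start the unrestricted chain from the infinite measure that gives weight $z^\ell\nu$ to every level $\ell\in\mathbb Z$. By translation invariance, its restriction to level $x$ at time $v$ is $z^xM_v$, where $M_v=\int M_v^\omega\,\nu(d\omega)$.

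Integrate $1_{X\ge1}s^f_{t-v}$ against this evolving measure and differentiate in $v$. Since $\partial_us_u^f=(L-n_1)s_u^f$ on the half-line, only two levels contribute. Level 1 contributes $p\,s^f$, the difference between the killing rate 1 and the advance rate $q$. Level 0 contributes through retreats of the front. Integrating over $0\le v\le t$ gives

$$G_f(t)=\sum_{x\ge1}z^xM_t\big(f(x,\cdot)\big)-p\int_0^tM_{t-u}(h_u^f)\,du,\tag{S16}$$

$$h_u^f(\omega)=z\,s_u^f(1,\omega)+\omega_1\,s_u^f\big(1,(\omega_2,\omega_3,\dots)\big).$$

For $f=1$, $f=n_1$, and $f=1_{X=x}$, the function $h_u^f$ is continuous. By Eq. (S4), it is at most $2e^{-\gamma u}$. Since $\lambda<\gamma$, Eq. (S14) and dominated convergence show that $e^{\lambda t}G_f(t)$ has a finite limit.

For $f=1_{X=x}$, Eq. (S4) gives the stronger bound $h_u^f\le2p^{(x-1)/2}e^{-\gamma u}$. As $G\ge G_f$, it follows that

$$\lim_{t\to\infty}e^{\lambda t}G(t)\ge z^x\int a\,d\nu-Cp^{x/2},$$

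with $C$ independent of $x$. The right side is positive for large $x$, because $z>\sqrt p$.

Thus $e^{\lambda t}G$ has a positive limit. Since $e^{\lambda t}\,dG/dt$ also converges, integration from $t$ to infinity forces $-d\ln G/dt\to\lambda$.

By Eqs. (2) and (S1), $c(t)-c(\infty)$ is a constant multiple of $G(t)$. The multiple is negative, since $\kappa>0$ implies $q_1<q_2$. The modulus is a smooth function of $c$ with negative derivative, so statement (iii) follows.

**The case $\kappa\le0$.** Here $z\le\sqrt p$, and Eq. (S4) gives

$$G(t)\le\sum_{\ell\ge1}z^\ell\min\left(1,p^{(1-\ell)/2}e^{-\gamma t}\right)\le C(1+t)e^{-\gamma t}.\tag{S17}$$

For the matching lower bound, hold $\nu$ fixed and write $G^{(\kappa)}$ for the series (S1) with $z=\sqrt p\,e^\kappa$. Take $0<\xi<\kappa_0/2$ and $\theta=\xi/(2\xi-\kappa)$. Then $\xi=\theta\kappa+(1-\theta)2\xi$, and Hölder's inequality gives

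$$G^{(\xi)}\le\big[G^{(\kappa)}\big]^\theta\big[G^{(2\xi)}\big]^{1-\theta}.$$

The preceding case applies to both $\xi$ and $2\xi$. Hence

$$\limsup_{t\to\infty}\left[-\frac1t\ln G^{(\kappa)}(t)\right]\le\lambda(2\xi)+\frac{2\xi-\kappa}{\xi}\,[\lambda(\xi)-\lambda(2\xi)].\tag{S18}$$

Since $\lambda$ is even and analytic, $\lambda(\xi)-\lambda(2\xi)=O(\xi^2)$. The right side of Eq. (S18) therefore tends to $\gamma$ as $\xi\to0$. Together with Eq. (S17), this proves statement (ii).
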